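# An exact formula for the renormalized volume of multiply connected Weil–Petersson domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that the renormalized volume $V_R$, the Grunsky determinant $D_F$ and the Loewner energy of a finitely connected domain with $C^{5,\alpha}$ boundary determine one another up to undetermined functions of the moduli. The case of Weil–Petersson boundary was left open. We prove these identities for all Weil–Petersson boundaries, which is the optimal class. We also determine the dependence on the moduli:
$$e^{V_R(\Omega)/3\pi}\,D_F(\Omega)=Z_\Omega(1)\,\det P_\Omega ,$$
where $Z_\Omega$ is the Selberg zeta function of $\Omega$ and $2P_\Omega$ is its capacitance matrix.

## 1. Introduction

### 1.1 Definitions

Let $D_1,\dots,D_n\subset\mathbb C$ be bounded Jordan domains with disjoint closures. Put $\gamma_j=\partial D_j$, $\Gamma=\bigcup_j\gamma_j$ and $\Omega=\widehat{\mathbb C}\setminus\bigcup_j\overline{D_j}$. Sums over $U$ run over the components $\Omega,D_1,\dots,D_n$ of $\widehat{\mathbb C}\setminus\Gamma$. Write $\mathcal Af=f''/f'$ and $\mathbb D^*=\widehat{\mathbb C}\setminus\overline{\mathbb D}$.

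Fix Riemann maps $\varphi_j:\mathbb D\to D_j$ and $\tilde\varphi_j:\mathbb D^*\to\widehat{\mathbb C}\setminus\overline{D_j}$, with $\tilde\varphi_j(\infty)=\infty$ and $\tilde\varphi_j'(\infty)>0$. The curve $\gamma_j$ is *Weil–Petersson* (WP) if $\mathcal A\varphi_j\in L^2$, or equivalently $\mathcal A\tilde\varphi_j\in L^2$. Such curves are quasicircles [TT].

By Koebe's theorem there is a unique conformal map $f:\Omega_c\to\Omega$ from a circle domain with $f(z)=z+O(1/z)$ at $\infty$. Let $B_j=\{|z-z_j|<r_j\}$ be the complementary discs of $\Omega_c$. The following four functionals are those of [Luo].

**Loewner energy.** Let $m_j(f)$ be the mean of $\log|f'|$ on $|z-z_j|=r$, for $r>r_j$ close to $r_j$. It does not depend on $r$. Set
$$I^L(\Omega)=\frac1\pi\int_{\Omega_c}|\mathcal Af|^2+\frac1\pi\sum_j\int_{\mathbb D}|\mathcal A\varphi_j|^2+4\sum_j\Big(\log\frac{|\varphi_j'(0)|}{r_j}-m_j(f)\Big).$$
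For $n=1$ this is the Loewner energy $I^L(\gamma_1)$ of a curve.

**Grunsky determinant.** On $\mathbb D^2$ let $L_{ij}=\log(\varphi_i(z)-\varphi_j(w))$ for $i\ne j$, and $L_{jj}=\log\frac{\varphi_j(z)-\varphi_j(w)}{z-w}$. Expand $L_{ij}=-\sum_{k,l\ge0}a^{ij}_{kl}z^kw^l$, and let $\mathsf G$ be the symmetric block matrix $(\sqrt{kl}\,a^{ij}_{kl})_{k,l\ge1}$. Up to sign, $\mathsf G$ is the matrix of the operator with kernel $\pi^{-1}\partial_z\partial_wL_{ij}$ used in [Sch, Luo].

The off-diagonal blocks have squared Hilbert–Schmidt norm $\pi^{-2}\int_{D_i}\int_{D_j}|z-w|^{-4}<\infty$. The $j$-th diagonal block is Hilbert–Schmidt exactly when $\gamma_j$ is WP [TT]. For WP boundary, set
$$D_F(\Omega)=\det(1-\mathsf G\mathsf G^*).$$

**Renormalized volume.** Write the complete hyperbolic metric of $U$ as $g_U=e^{2\sigma}|dz|^2$, and put
$$u=e^{-\sigma},\qquad p=2u_{\bar z},\qquad q=|p|^2,\qquad \mu=p_{\bar z}.$$
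The Epstein map $U\to\mathbb H^3=\mathbb C\times\mathbb R_+$ is $(\xi,h)$, where
$$h=\frac{2u}{1+q},\qquad \xi=X+iY=z-hp .$$
Its mean curvature form is $H\,dA=|\vartheta|^2e^{-2\sigma}d^2z=|\mu|^2d^2z$, where $\vartheta=2\sigma_{zz}-2\sigma_z^2$. By Möbius naturality, the map and this form are smooth at $\infty$.

Let $0\le\eta_\epsilon\le1$ be a smooth cutoff, equal to $0$ on $(0,\epsilon)$ and to $1$ on $(2\epsilon,\infty)$. The truncated signed volume $V_\epsilon$ between the Epstein surfaces is the integral of the pullback of $\eta_\epsilon(h)\,d\mathrm{vol}_{\mathbb H^3}$ by an extension of the Epstein maps to $\overline{\mathbb H^3}$. By Stokes' theorem,
$$V_\epsilon=-\sum_U\int_U\Big(\int_0^h\eta_\epsilon(t)\frac{dt}{t^3}\Big)\,dX\wedge dY. \tag{1.1}$$
Set
$$V_R(\Omega)=\lim_{\epsilon\to0}V_\epsilon-\frac12\sum_U\int_U|\mu|^2d^2z .$$

**Loewner potential.** For $C^\infty$ boundary and a smooth conformal metric $g$ on $\widehat{\mathbb C}$, set
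$$\mathcal H(\Omega)=\log\frac{\det'\Delta_{\widehat{\mathbb C},g}}{\mathrm{Area}_g(\widehat{\mathbb C})\prod_U\det\Delta_{U,g}} .$$
These are zeta-regularized determinants of the nonnegative Laplacians, with Dirichlet conditions on $\partial U$. By the Polyakov–Alvarez formula, $\mathcal H$ does not depend on $g$.

We also need two conformal invariants of $\Omega$:
$$Z_\Omega(1)=\prod_{c}\prod_{k\ge1}\big(1-e^{-k\ell(c)}\big),\qquad P_\Omega=\Big(\frac12\int_\Omega\nabla\omega_i\cdot\nabla\omega_j\Big)_{1\le i,j\le n-1}.$$
Here $c$ runs over the oriented primitive closed geodesics of $g_\Omega$, and $\omega_j$ is the harmonic measure of $\gamma_j$. For $n=1$, both $Z_\Omega(1)$ and $\det P_\Omega$ equal $1$.

### 1.2 Previously known results

For a single WP curve, Takhtajan and Teo [TT] proved
$$I^L=-12\log D_F. \tag{1.2}$$
Bridgeman, Bromberg, Vargas Pallete and Wang [BBVW] proved $V_R=\frac\pi4I^L$ for a single $C^{5,\alpha}$ curve. Martino [Ma] extended this to a single WP curve.

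For $n\ge2$ the best results are Luo's [Luo, Theorems 1–3], which follow work of Luo and Maibach [LM] on $n=2$:

- $V_R(\Omega)-V_R(\Omega_c)=\frac\pi4I^L(\Omega)$ for $C^{5,\alpha}$ boundary;
- $\log D_F(\Omega)-\log D_F(\Omega_c)=-\frac1{12}I^L(\Omega)$ for $C^{3,\alpha}$ boundary;
- $\mathcal H(\Omega)-\mathcal H(\Omega_c)=\frac1{12}I^L(\Omega)$ for smooth boundary.

Luo poses the extension of the first identity to WP boundaries as a question. The three functions of the moduli $V_R(\Omega_c)$, $D_F(\Omega_c)$ and $\mathcal H(\Omega_c)$ are compared there only for annuli.

### 1.3 The new result

**Theorem.** *Let $n\ge1$ and let every $\gamma_j$ be Weil–Petersson.*

*(a) $V_R(\Omega)$ exists and is finite, $D_F(\Omega)>0$, and*
$$V_R(\Omega)-V_R(\Omega_c)=\frac\pi4I^L(\Omega)=-3\pi\log\frac{D_F(\Omega)}{D_F(\Omega_c)}.$$

*(b) One has the exact identity*
$$V_R(\Omega)=3\pi\log\frac{Z_\Omega(1)\,\det P_\Omega}{D_F(\Omega)} .$$

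*(c) If the boundary is $C^\infty$, then*
$$2e^{\mathcal H(\Omega)}=\frac{e^{V_R(\Omega)/3\pi}}{Z_\Omega(1)}=\frac{\det P_\Omega}{D_F(\Omega)}.$$

Part (a) answers Luo's question. Its hypothesis cannot be weakened. If some $\gamma_j$ is not WP, then $I^L=\infty$, $\mathsf G$ is not Hilbert–Schmidt, and $\int_{D_j}H\,dA=\infty$ [TT, BBVW].

Parts (b) and (c) compare the functionals across all conformal classes, with no undetermined constant. To my knowledge, (b) is new for every $n\ge3$, even for circle domains.

*A check.* For the annulus $e^{-L}<|z|<1$, Luo computes $V_R=\frac\pi2(\pi^2/L-L)$ and $D_F=\prod_k(1-e^{-2kL})^2$. Here $\det P=\pi/L$ and $Z(1)=\prod_k(1-e^{-2\pi^2k/L})^2$. So (b) reads $\eta(iL/\pi)^2=\frac\pi L\,\eta(i\pi/L)^2$, the transformation law of Dedekind's eta function. This is not used in the proof.

*Related work and sources of ideas.* The interpretation of renormalized volume as a Liouville action is due to Krasnov and Takhtajan–Teo; see [KS]. The reduction (1.1) and formula (3.2) below appear, for one curve, in [Ma]. We then use a pointwise identity, Lemma 3.1, which handles WP boundaries directly, without variation or approximation.

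Formula (b) is analogous to Zograf's factorization formula for closed surfaces; see [MT]. Brock and Vargas Pallete [BV] relate a W-volume of circle domains to determinants of Laplacians. Selberg zeta values and capacitance matrices occur in formulas for other determinants in [BJP, GG, KKN]. Section 4 uses the Brownian loop description of determinants [APPS, WX]. Section 5 extends to several curves a relation between jump operators and Fredholm determinants found in [WZ].

## 2. Collars

If $U$ is not simply connected, it is the union of its compact convex core and one funnel for each boundary curve. A funnel whose boundary geodesic has length $\ell=2\pi a$ has a conformal parametrization $F(w)$, where $w=x+iy$, $x\in\mathbb R/2\pi\mathbb Z$ and $0<y<\pi/2a$, such that
$$F^*g_U=\frac{a^2|dw|^2}{\sin^2 ay}.$$
If $U$ is simply connected, put $F(w)=\varphi(e^{iw})$ for a Riemann map $\varphi:\mathbb D\to U$. Then $F^*g_U=|dw|^2/\sinh^2y$. In both cases
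$$u\circ F=y\,e^{b(y)}|F'|, \tag{2.1}$$
where $b$ is smooth and even near $0$, and $b(0)=0$.

A *collar* is the region $0<y<y_0$, with $y_0$ small. On collars we identify functions and forms with their pullbacks by $F$, and take norms with respect to $|dw|$. Let $U_y$ be $U$ with the regions $0<\operatorname{Im}w<y$ removed.

Assume that the boundary is WP, and put $N=F''/F'$. By Schwarz reflection, $\varphi_j^{-1}\circ F$ or $\tilde\varphi_j^{-1}\circ F$ extends conformally across $y=0$. The chain rule then gives $N\in L^2$. Also $F'\in L^2$, since the image of a collar is bounded. Cauchy estimates on discs of radius $y/2$, and Fubini's theorem, give
$$y|F'|+y|N|+y^2|N'|\to0\ \text{ uniformly as }y\to0,\qquad yN'\in L^2. \tag{2.2}$$

The form
$$\beta=d\arg F'=*d\log|F'|$$
is closed and square integrable. On $\partial U_y$ it equals $k\,ds$, where $k$ is the Euclidean curvature. Its period is $2\pi$ on the collar of $D_j$ and $-2\pi$ on each collar of $\Omega$. Hence
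$$\sum_U\int_{\partial U_y}\beta=0. \tag{2.3}$$

We will use the following consequence of $\int_0dy/y=\infty$.

**Observation 2.1.** If $\psi\ge0$ on the collars and $\psi/y\in L^1$, then $\sum_U\int_{\partial U_y}\psi\,dx\to0$ along some sequence $y\to0$.

## 3. The renormalized volume as a Liouville action

In this section the boundary is WP. On $\mathbb C\setminus\Gamma$ define
$$\lambda=(e^{2\sigma}-|\nabla\sigma|^2)\,d^2z=\frac{1-q}{u^2}\,d^2z,\qquad \kappa=\log(1+q)\,d\arg p,$$
$$\alpha=\frac{dX\wedge dY}{h^2}-|\mu|^2d^2z .$$
The form $\kappa=q^{-1}\log(1+q)\operatorname{Im}(\bar p\,dp)$ is smooth at the zeros of $p$. The form $\alpha$ is smooth at $\infty$.

**Lemma 3.1.** *On $\mathbb C\setminus\Gamma$,*
$$\alpha=\tfrac12\lambda+d\kappa. \tag{3.1}$$

*Proof.* Liouville's equation $4\sigma_{z\bar z}=e^{2\sigma}$ says that $p_z=(q-1)/2u$. Differentiating $\xi=z-2up/(1+q)$ therefore gives
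$$\xi_z=\frac{2(1+up^2\bar\mu)}{(1+q)^2},\qquad \xi_{\bar z}=-\frac{2(p^2+u\mu)}{(1+q)^2}.$$
Hence
$$\frac{dX\wedge dY}{h^2}=\frac{|\xi_z|^2-|\xi_{\bar z}|^2}{h^2}\,d^2z=\frac{1-q}{1+q}\Big(\frac1{u^2}-|\mu|^2\Big)d^2z. \tag{3.2}$$
On the other hand,
$$d\kappa=\frac{2(|p_z|^2-|p_{\bar z}|^2)}{1+q}\,d^2z=\Big(\frac{(1-q)^2}{2u^2(1+q)}-\frac{2|\mu|^2}{1+q}\Big)d^2z .$$
In $\alpha-d\kappa$ the terms containing $\mu$ cancel, leaving $\frac{1-q}{2u^2}d^2z$. ∎

We record how $\lambda$ transforms. Let $\Phi$ be a conformal map into $U$, let $\psi=\log|\Phi'|$, and write $\Phi^*g_U=e^{2\sigma_0}|dw|^2$. Then $\sigma_0=\sigma\circ\Phi+\psi$, and expanding $|\nabla\sigma_0|^2$ gives
$$\Phi^*\lambda=\big(e^{2\sigma_0}-|\nabla\sigma_0|^2+|\nabla\psi|^2\big)d^2w+2\,d(\sigma\circ\Phi)\wedge *d\psi. \tag{3.3}$$

Put $v=\log\frac{1+q}2$ and $\tau=-\log h=\sigma+v$.

**Lemma 3.2.**

1. *On the collars, $v/y$, $dp$, $dv$ and $d\arg p$ are in $L^2$. The forms $d\arg p$ and $\beta$ have the same periods.*
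2. *On the collars, $\lambda-2\,d\sigma\wedge\beta$ and $\nu:=\alpha-d\tau\wedge\beta$ are in $L^1$.*
3. *$\sum_U\int_U|\mu|^2d^2z<\infty$. Moreover $\sum_U\int_UdX\wedge dY=0$, and these integrals converge absolutely.*

*Proof.* (1) Differentiating (2.1) gives
$$p=e^{b}\frac{F'}{|F'|}\big(i+iyb'+y\overline N\big).$$
By (2.2), the last factor tends uniformly to $i$. This gives the statement on periods, and $q\to1$ uniformly. It also gives
$$|q-1|\le Cy(1+|N|),\qquad |dp|\le C(1+|N|+y|N'|). \tag{3.4}$$
The $L^2$ statements follow from (2.2).

(2) Apply (3.3) with $\Phi=F$. Then $|\nabla\psi|=|N|\in L^2$. The function $e^{2\sigma_0}-|\nabla\sigma_0|^2$ is the constant $a^2$ in a funnel, and $-1$ in the simply connected case. This proves the first assertion. By (3.1),
$$\nu=\tfrac12(\lambda-2\,d\sigma\wedge\beta)+dv\wedge(d\arg p-\beta),$$
which is integrable by (1).

(3) The first claim follows from $dp\in L^2$ and the conformal invariance of the Dirichlet integral.

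By (2.1), (2.2) and (3.4), $u\to0$ at $\Gamma$ and $u|\nabla_zp|$ is bounded near $\Gamma$. So $hp$ tends to $0$ at $\Gamma$ and has bounded Euclidean gradient near $\Gamma$. Extended by zero on $\Gamma$, it is Lipschitz near $\Gamma$, as one sees by cutting a segment at its first and last points on $\Gamma$. Thus $\xi:\widehat{\mathbb C}\to\mathbb C$ is Lipschitz, and the integral of its Jacobian vanishes. Finally, $\Gamma$ has zero area. ∎

The function $\sigma+2\log|z|$ is smooth in the coordinate $1/z$ near $\infty$. Let $\sigma_\infty$ be its value there. Then $p=2e^{-\sigma_\infty}z\,(1+O(1/|z|))$, with the corresponding derivative estimate. So
$$\int_{|z|=R}\kappa=4\pi(\log2R-\sigma_\infty)+o(1).$$
We use the convention
$$\int_{\Omega_y}\lambda:=\lim_{R\to\infty}\Big[\int_{\Omega_y\cap\{|z|\le R\}}\lambda+8\pi(\log 2R-\sigma_\infty)\Big]. \tag{3.5}$$
By (3.1) and Stokes' theorem this limit exists, and for every $U$,
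$$\int_{U_y}\alpha=\frac12\int_{U_y}\lambda+\int_{\partial U_y}\kappa. \tag{3.6}$$

**Proposition 3.3.** *$V_R(\Omega)$ exists, is finite, and satisfies*
$$4V_R(\Omega)=\lim_{y\to0}\sum_U\Big(\int_{U_y}\lambda-2\int_{\partial U_y}\sigma\beta\Big). \tag{3.7}$$

*Proof.* The limit on the right exists by Lemma 3.2(2) and Stokes' theorem. With $h=e^{-\tau}$, put
$$\varrho_\epsilon(\tau)=2h^2\int_h^\infty\eta_\epsilon(t)\frac{dt}{t^3},\qquad \Theta_\epsilon(\tau)=\int_0^\tau\varrho_\epsilon .$$
Then $0\le\varrho_\epsilon\le1$, $\varrho_\epsilon=1$ where $h\ge2\epsilon$, and $\varrho_\epsilon\le C_\epsilon h^2$. By Lemma 3.2(3) we may add a constant to the inner integral in (1.1). This gives
$$2V_\epsilon-\sum_U\int_U\varrho_\epsilon|\mu|^2d^2z=\sum_U\int_U\varrho_\epsilon\,\alpha. \tag{3.8}$$

Fix a small $y$. Take $\epsilon<1/2$ so small that $h\ge2\epsilon$ on every $U_y$. For $y'<y$, Stokes' theorem gives
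$$\int_{U_{y'}}\varrho_\epsilon\alpha=\int_{U_y}\alpha-\int_{\partial U_y}\tau\beta+\int_{U_{y'}\setminus U_y}\varrho_\epsilon\nu+\int_{\partial U_{y'}}\Theta_\epsilon(\tau)\beta .$$
Sum over $U$. By (2.3), we may replace $\Theta_\epsilon(\tau)$ in the last term by $\Theta_\epsilon(\tau)-\Theta_\epsilon(+\infty)$. This difference has absolute value at most $C_\epsilon h^2\le C'_\epsilon\, y'|F'|$. Since $|F'||\beta|\in L^1$, Observation 2.1 shows that the summed last term tends to $0$ along a sequence $y'\to0$.

Now let $\epsilon\to0$ in (3.8), using dominated convergence. We find that $\lim V_\epsilon$ exists and is finite, and that
$$2V_R(\Omega)=\sum_U\Big(\int_{U_y}\alpha-\int_{\partial U_y}\tau\beta+\int_{U\setminus U_y}\nu\Big).$$
Insert (3.6), together with $\kappa=(\log2+v)\,d\arg p$ and $\tau=\sigma+v$. The terms with $\log 2$ cancel, by Lemma 3.2(1) and (2.3). Thus
$$2V_R(\Omega)=\sum_U\Big(\frac12\int_{U_y}\lambda-\int_{\partial U_y}\sigma\beta+\int_{\partial U_y}v\,(d\arg p-\beta)+\int_{U\setminus U_y}\nu\Big).$$
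The last term tends to $0$ as $y\to0$. The third tends to $0$ along a sequence, by Lemma 3.2(1) and Observation 2.1. ∎

**Corollary 3.4.** *$V_R(\Omega)-V_R(\Omega_c)=\frac\pi4I^L(\Omega)$.*

*Proof.* Let $\Phi:U_c\to U$ be either $f:\Omega_c\to\Omega$ or the map $\varphi_j((z-z_j)/r_j)$ from $B_j$ to $D_j$. Put $\psi=\log|\Phi'|$. Choose collars that correspond under $\Phi$, and mark objects on $U_c$ by a subscript $c$. Then $\sigma\circ\Phi=\sigma_c-\psi$ and $\Phi^*\beta=\beta_c+*d\psi$. By (3.3) and Stokes' theorem,
$$\int_{U_y}\lambda-2\int_{\partial U_y}\sigma\beta=\int_{U_{c,y}}\lambda_c-2\int_{\partial U_{c,y}}\sigma_c\beta_c+\int_{U_{c,y}}|\mathcal A\Phi|^2+2\int_{\partial U_{c,y}}\psi\beta_c .$$

For $U=\Omega$ there is no contribution from infinity. Indeed, $f(z)=z+O(1/z)$, so $\sigma_\infty$ is the same for both domains. The boundary term on $|z|=R$ is $O(R^{-2}\log R)$. The integral of $|\lambda|$ between this circle and its image is $O(R^{-2})$.

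The collar coordinates of $U_c$ extend conformally across the boundary circles, and $\psi$ has finite Dirichlet energy. By the trace theorem, the last term tends to $2\int_{\partial U_c}\psi\,k\,ds$. This equals $4\pi\log(|\varphi_j'(0)|/r_j)$ for $B_j$, and $-4\pi\sum_jm_j(f)$ for $\Omega_c$. Sum over $U$ and apply (3.7). ∎

## 4. The Dirichlet determinant and the Selberg zeta value

In this section boundaries are $C^\infty$. For a compact smoothly bounded region $W$, put
$$S_W(g,e^{2\psi}g)=\int_W\big(|\nabla\psi|_g^2+2K_g\psi\big)dA_g+2\int_{\partial W}k_g\psi\,ds_g .$$
This is additive when $W$ is cut along smooth closed curves. By Green's formula, $S_W(g,g'')=S_W(g,g')+S_W(g',g'')$. For $W\subset U$ define
$$\mathcal L_W(g)=\mathrm{Area}_{g_U}(W)-S_W(g,g_U).$$
It follows that
$$\mathcal L_W(g')-\mathcal L_W(g)=S_W(g,g'). \tag{4.1}$$

For a smooth conformal metric $g$ on $\overline U$, let $\mathcal L(U,g)=\lim_{y\to0}\mathcal L_{U_y}(g)$. This limit exists when $g=|dw|^2$ on the collars, since the integrand is then constant there and $k_g=0$. By (4.1) it exists for every $g$.

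### Facts used

Put $E=2\zeta'(-1)-\frac14+\frac12\log2\pi$, where $\zeta$ is Riemann's zeta function.

**(F1)** The Polyakov–Alvarez formula [OPS]. Under a conformal change $g\to g'$, the quantity $\log\det\Delta_{U,g}+\frac1{4\pi}\int_{\partial U}k_g\,ds_g$ changes by $-\frac1{12\pi}S_{\overline U}(g,g')$.

**(F2)** For the unit sphere, $\log\det'\Delta=\frac12-4\zeta'(-1)$, so $\log(\det'\Delta/4\pi)=-2E-\log2$. For the unit hemisphere with Dirichlet conditions, $\log\det\Delta=-E$ [OPS, We].

**(F3)** The Brownian loop measure is $\int_0^\infty\frac{dt}t\int_U\mathbb W^t_{z\to z}\,dA_g(z)$. Here the bridge measure $\mathbb W^t_{z\to z}$ has mass $p_t^U(z,z)$, the Dirichlet heat kernel. As a measure on unrooted loops, it is compatible with restriction to subdomains. It is also invariant under $g\to e^{2\psi}g$, with the duration of a loop changing to $\int e^{2\psi}dt$ [LW, APPS], [WX, §2].

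The free homotopy class of the $m$-th iterate of a primitive closed hyperbolic geodesic of length $\ell$ has mass $\frac1m(e^{m\ell}-1)^{-1}$ [WX, Lemma 3.2]. Summing, the noncontractible loops have total mass $-\log Z_U(1)$.

For $g$ smooth on $\overline U$, the loops of $g$-diameter at least any fixed positive number have finite mass. This follows from Gaussian bounds for $t\le1$ and exponential decay of the Dirichlet heat trace for $t\ge1$. In particular $Z_U(1)>0$.

**(F4)** Let $\gamma_{\rm Eu}$ be Euler's constant. If
$$M(\delta)=c_1\delta^{-1}+c_2\delta^{-1/2}+c_3(\log\delta+\gamma_{\rm Eu})+c_4+o(1)\qquad(\delta\to0),$$
write $\operatorname{fp}M=c_4$. Suppose that $\theta(t)=b_1t^{-1}+b_2t^{-1/2}+b_3+O(t^{1/2})$ at $0$ and that $\theta$ decays exponentially at $\infty$. Splitting the integral at $t=1$ shows that
$$\operatorname{fp}\int_\delta^\infty\theta(t)\frac{dt}t=\frac d{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\theta(t)\,dt ,$$
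where the right side is defined by analytic continuation. For a Dirichlet heat trace this equals $-\log\det\Delta$.

For the hyperbolic plane, put $M_{\mathbb H}(\delta)=2\pi\int_\delta^\infty p_t^{\mathbb H}(o,o)\,dt/t$. Then
$$\operatorname{fp}M_{\mathbb H}=\frac d{ds}\Big|_{s=0}\int_0^\infty\big(r^2+\tfrac14\big)^{-s}r\tanh(\pi r)\,dr=-E .$$
This is the classical evaluation of the identity term in the formula $\det'\Delta=Z'(1)e^{-\chi E}$ for closed hyperbolic surfaces [DP, Sa].

### The determinant formula

**Proposition 4.1.** *For a smoothly bounded finitely connected domain $U$ and a smooth conformal metric $g$ on $\overline U$,*
$$\log\det\Delta_{U,g}=\log Z_U(1)-\frac{\mathcal L(U,g)}{12\pi}-\frac1{4\pi}\int_{\partial U}k_g\,ds_g-\Big(E+\frac16\Big)\chi(U).$$

*Proof.* Let $M_U(\delta)$ be the mass of the contractible loops of $g$-duration greater than $\delta$. By (F3) and (F4),
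$$\operatorname{fp}M_U=\log Z_U(1)-\log\det\Delta_{U,g}.$$
We must show that
$$\mathcal E(U):=-\operatorname{fp}M_U+\frac{\mathcal L(U,g)}{12\pi}+\frac1{4\pi}\int_{\partial U}k_g\,ds_g$$
equals $-(E+\frac16)\chi(U)$. By (F1) and (4.1), $\mathcal E(U)$ does not depend on $g$. Conformal maps between smoothly bounded domains are smooth up to the boundary, so we may work in any smooth conformal model.

*Discs.* Use the hemisphere, and let $t\in(0,1]$ be the height. Then $g_U=t^{-2}g$, and the area measure projects to $2\pi\,dt$. The integrand of $\mathcal L$ is
$$t^{-2}-(1-t^2)t^{-2}+2\log t=1+2\log t,$$
and the boundary term is $O(t\log t)$. So $\mathcal L=-2\pi$, and (F2) gives $\mathcal E=-E-\frac16$.

*Annuli.* Let $A_\ell$ be the annulus whose core geodesic has length $\ell=2\pi a$. Use the flat cylinder of circumference $2\pi$ and height $\pi/a$. The integrand of $\mathcal L$ is $a^2$, so $\mathcal L=2\pi^2a$.

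Contractible loops lift to loops in the strip, so they contribute $\sqrt{\pi/t}\,\sum_{k\ge1}e^{-a^2k^2t}$ to the heat trace. Hence
$$\operatorname{fp}M_{A_\ell}=\frac d{ds}\Big|_{s=0}\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}\,a^{1-2s}\zeta(2s-1)=\frac{\pi a}6 .$$
Therefore $\mathcal E(A_\ell)=0$.

*The general case.* For each $\ell$, fix a smooth rotationally symmetric conformal metric on the model funnel $0\le y\le\pi/2a$. Choose it equal to $|dw|^2$ near $y=0$ and to the hyperbolic metric near $y=\pi/2a$.

Let $\chi(U)\le0$. Let $\mathcal C$ be the convex core, and let $\ell_1,\ell_2,\dots$ be the lengths of the geodesics bounding the funnels. For an annulus, $\mathcal C$ is one geodesic and there are two funnels. Let $g$ be hyperbolic on $\mathcal C$ and equal to the chosen metrics on the funnels. We claim that
$$M_U(\delta)=-\chi(U)\,M_{\mathbb H}(\delta)+\sum_jJ(\ell_j,\delta)+o(1), \tag{4.2}$$
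for a function $J$ that does not depend on $U$.

A loop that misses $\mathcal C$ lies in one funnel. It is contractible in $U$ exactly when it is contractible in that funnel. By restriction, the contribution of such loops in the $j$-th funnel depends only on $\ell_j$ and $\delta$.

For loops that meet $\mathcal C$, we may replace the $g$-duration by the $g_U$-duration, at a cost $o(1)$. Indeed, the two durations agree for loops that stay in a neighbourhood of $\mathcal C$ where $g=g_U$. The remaining loops meeting $\mathcal C$ have finite total mass by (F3). For them, both cutoffs tend pointwise to $1$ as $\delta\to0$.

Now compute with the rooted loop measure of $g_U$. Contractible loops lift to loops in $\mathbb H$.

- Roots in $\mathcal C$ contribute $-\chi(U)M_{\mathbb H}(\delta)$, since $\mathcal C$ has area $-2\pi\chi(U)$.
- A root in the $j$-th funnel lifts to a point $\tilde z$ in a half-plane $Q$ covering that funnel. The loop meets $\mathcal C$ exactly when its lift leaves $Q$. At duration $t$, such loops have mass $p_t^{\mathbb H}(\tilde z,\tilde z)-p_t^Q(\tilde z,\tilde z)$. This depends only on $t$ and the distance from $\tilde z$ to $\partial Q$. So the total contribution of these roots depends only on $\ell_j$ and $\delta$.

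This proves (4.2). Apply it to $U$ and to each $A_{\ell_j}$, all with the metrics just described. We obtain
$$M_U-\frac12\sum_jM_{A_{\ell_j}}=-\chi(U)M_{\mathbb H}+o(1).$$
The funnel contributions to $\mathcal L$ cancel in the same way:
$$\mathcal L(U,g)-\frac12\sum_j\mathcal L(A_{\ell_j},g)=\mathrm{Area}(\mathcal C)=-2\pi\chi(U).$$
All boundaries are geodesic, and $\mathcal E(A_{\ell_j})=0$. So (F4) gives $\mathcal E(U)=-\chi(U)E-\chi(U)/6$. ∎

**Corollary 4.2.** *For $C^\infty$ boundary, $2e^{\mathcal H(\Omega)}=e^{V_R(\Omega)/3\pi}/Z_\Omega(1)$.*

*Proof.* Use the round metric $g_0=4|dz|^2/(1+|z|^2)^2$, and sum Proposition 4.1 over $U$. The geodesic curvature terms cancel, and $\sum_U\chi(U)=2$. With (F2), we get
$$\mathcal H(\Omega)+\log2+\log Z_\Omega(1)=\frac1{12\pi}\Big(\sum_U\mathcal L(U,g_0)+4\pi\Big).$$
It remains to show that the bracket equals $4V_R(\Omega)$.

Let $g_e=|dz|^2$, $W=\{|z|\le R\}$ and $W'=\{|z|\ge R\}\cup\{\infty\}$, with $R$ large. By additivity and (4.1),
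$$\sum_U\mathcal L(U,g_0)=\lim_{y\to0}\sum_U\mathcal L_{U_y\cap W}(g_e)+S_W(g_e,g_0)+\mathcal L_{W'}(g_0).$$
For the Euclidean metric, $\mathcal L$ of a region is $\int\lambda-2\int_\partial\sigma\,k\,ds$. So by (3.5) and (3.7), as $R\to\infty$ the first term is
$$4V_R-8\pi(\log2R-\sigma_\infty)-4\pi(\sigma_\infty-2\log R)+o(1).$$
Direct integration shows that the second term is
$$(8\pi\log R-4\pi)+4\pi(\log2-2\log R)+o(1).$$
In the third term only the boundary integral survives, and it tends to $-4\pi(\sigma_\infty-\log2)$. The sum of the three terms tends to $4V_R-4\pi$. ∎

## 5. The Grunsky determinant for analytic boundary

**Proposition 5.1.** *If the $\gamma_j$ are analytic, then $D_F(\Omega)>0$ and $2e^{\mathcal H(\Omega)}=\det P_\Omega/D_F(\Omega)$.*

*Proof.* Each $\varphi_j$ extends conformally across $\mathbb S^1$. Choose a smooth conformal metric $g$ on the sphere with $\varphi_j^*g=|dz|^2/|z|^2$ near $\mathbb S^1$. This identifies $L^2(\Gamma)$ with $\bigoplus_jL^2(\mathbb S^1,d\theta)$.

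Let $\mathcal N$ be the Neumann jump operator. It sends a function on $\Gamma$ to the sum of the outward normal derivatives of its harmonic extensions to the two sides. The gluing formula of Burghelea, Friedlander and Kappeler [BFK, Theorem B\*] states that
$$e^{\mathcal H(\Omega)}=C\,\frac{\det'_\zeta\mathcal N}{\mathrm{length}_g(\Gamma)},$$
where $\log C$ is the integral over $\Gamma$ of a density determined by the local geometry. Our curves have isometric neighbourhoods. So there is a universal constant $c>0$ with
$$e^{\mathcal H(\Omega)}=c^n\,\frac{\det'_\zeta\mathcal N}{2\pi n}. \tag{5.1}$$

Split $L^2(\Gamma)=\mathcal V_0\oplus\mathcal V_1$ orthogonally, where $\mathcal V_0$ consists of the locally constant functions. Let $\Pi_0$ and $\Pi$ be the orthogonal projections onto $\mathcal V_0$ and onto the constants. Let $\Lambda e^{ik\theta}=|k|e^{ik\theta}$ on each circle, and put
$$\mathcal N_0=2\Lambda+\Pi_0,\qquad \mathcal N_1=\mathcal N+\Pi .$$
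Both operators are positive and invertible. Their difference is smoothing, because the metric is a product near $\Gamma$. The nonconstant modes of $\mathcal N_0$ have zeta function $2n\,2^{-s}\zeta(s)$, so $\det_\zeta\mathcal N_0=\pi^n$.

Along the segment $\mathcal N_t$ joining the two operators, $\frac d{dt}\log\det_\zeta\mathcal N_t=\operatorname{tr}(\dot{\mathcal N}_t\mathcal N_t^{-1})$. Integrating gives
$${\det}'_\zeta\mathcal N=\pi^n\det T,\qquad T=\mathcal N_0^{-1/2}\mathcal N_1\mathcal N_0^{-1/2},$$
where $\det T$ is a Fredholm determinant. Write $T$ in blocks with respect to $\mathcal V_0\oplus\mathcal V_1$. The Schur complement of $T_{00}$ is the inverse of the positive operator $(T^{-1})_{11}$. Hence
$$\det T=\frac{\det T_{00}}{\det\,(T^{-1})_{11}} .$$

*The numerator.* In the orthonormal basis $\mathbf 1_{\gamma_j}/\sqrt{2\pi}$, the compression of $\mathcal N$ to $\mathcal V_0$ is the $n\times n$ matrix $\frac1{2\pi}\int_\Omega\nabla\omega_i\cdot\nabla\omega_j$. It is symmetric and its kernel consists of the constants. So all its cofactors are equal, and the product of its nonzero eigenvalues is $n$ times any one of them. Therefore
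$$\det T_{00}=n\,\pi^{1-n}\det P_\Omega .$$

*The denominator.* For smooth $\phi=(\phi_j)\in\mathcal V_1$, consider the potential
$$\mathcal S\phi(z)=-\frac1{2\pi}\sum_j\int_0^{2\pi}\log|z-\varphi_j(e^{i\theta})|\,\phi_j(\theta)\,d\theta .$$
It is continuous on the sphere and harmonic off $\Gamma$, including at $\infty$. The jump relation gives $\mathcal N\mathcal S\phi=\phi$. So $\mathcal N_1^{-1}\phi$ differs from $\mathcal S\phi|_\Gamma$ by a constant, and
$$(T^{-1})_{11}=(2\Lambda)^{1/2}\,\mathcal S_{11}\,(2\Lambda)^{1/2}.$$
By the definition of the Grunsky coefficients, the $(i,j)$ block of $\mathcal S_{11}$ has kernel
$$\frac{\delta_{ij}}{4\pi}\sum_{k\ne0}\frac{e^{ik(\theta-\theta')}}{|k|}+\frac1{4\pi}\sum_{k,l\ge1}\Big(a^{ij}_{kl}e^{ik\theta+il\theta'}+\overline{a^{ij}_{kl}}\,e^{-ik\theta-il\theta'}\Big).$$
Separating positive and negative Fourier modes gives
$$(T^{-1})_{11}=\begin{pmatrix}1&\mathsf G\\ \mathsf G^*&1\end{pmatrix}.$$
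The entries of $\mathsf G$ decay exponentially, so $\mathsf G$ is trace class. Thus $\det(T^{-1})_{11}=D_F(\Omega)$, and this number is positive.

Substituting in (5.1) gives $2e^{\mathcal H}=c^n\det P_\Omega/D_F$. For a single round circle, $\det P=D_F=1$, and $e^{\mathcal H}=1/2$ by (F2). Hence $c=1$. ∎

Corollary 4.2 and Proposition 5.1 prove part (b) for analytic boundary, and in particular for circle domains. Since $Z_\Omega(1)\det P_\Omega$ is a conformal invariant, Corollary 3.4 then gives
$$D_F(\Omega)=D_F(\Omega_c)\,e^{-I^L(\Omega)/12} \tag{5.2}$$
for analytic boundary.

## 6. Proof of the Theorem

Let the boundary be WP. For $0<t<1$, put $\varphi_j^t(z)=\varphi_j(tz)$. Let $\Omega^t$ be the domain outside the analytic curves $\gamma_j^t=\varphi_j^t(\mathbb S^1)$. We mark the associated objects by a superscript $t$.

The last assertion of the next lemma is [Luo, Proposition 3.6]. We include a proof along the same lines.

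**Lemma 6.1.** *As $t\uparrow1$,*
$$D_F(\Omega^t)\to D_F(\Omega),\qquad D_F(\Omega^t_c)\to D_F(\Omega_c),\qquad I^L(\Omega^t)\to I^L(\Omega).$$

*Proof.* The entries of $\mathsf G^t$ are those of $\mathsf G$ multiplied by $t^{k+l}$. So $\mathsf G^t\to\mathsf G$ in Hilbert–Schmidt norm, which proves the first limit.

The domains $\Omega^t$ converge to $\Omega$ in the sense of kernels. The normalized maps $(f^t)^{-1}$ form a normal family, and the discs $B_j^t$ are uniformly bounded. Take any sequence $t\uparrow1$ along which the maps, centres and radii converge. By Carathéodory's kernel theorem [Go, Ch. V, §5], the limit map sends $\Omega$ conformally onto the unbounded component of the complement of the limiting closed discs. That domain must have $n$ nondegenerate complementary components. So the limiting discs are disjoint and have positive radii.

Uniqueness in Koebe's theorem now gives $z_j^t\to z_j$, $r_j^t\to r_j$, and $f^t\to f$ locally uniformly. In particular the Grunsky kernels of $\Omega_c^t$ converge uniformly, which proves the second limit.

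Every term of $I^L(\Omega^t)$ now converges, except possibly $\int|\mathcal Af^t|^2$. The integrand converges locally uniformly and is $O(|z|^{-6})$ at infinity, uniformly in $t$. So it suffices to show that thin annuli around the boundary circles contribute uniformly little.

Applying (1.2) to the diagonal blocks of $\mathsf G^t$ gives $I^L(\gamma_j^t)\to I^L(\gamma_j)$. Also $\tilde\varphi_j^t\to\tilde\varphi_j$ locally uniformly. The formula for the energy of one curve then shows that $\|\mathcal A\tilde\varphi_j^t\|_2\to\|\mathcal A\tilde\varphi_j\|_2$. Hence
$$\mathcal A\tilde\varphi_j^t\to\mathcal A\tilde\varphi_j\quad\text{in }L^2(\mathbb D^*). \tag{6.1}$$

The maps
$$\Xi_t(z)=(\tilde\varphi_j^t)^{-1}\big(f^t(z_j^t+r_j^tz)\big)$$
converge locally uniformly on a fixed annulus $1<|z|<R_0$. By reflection they extend univalently to $1/R_0<|z|<R_0$. By the maximum principle they converge uniformly near $\mathbb S^1$, and the limit is univalent. So $\Xi_t'$ and $\mathcal A\Xi_t$ are uniformly bounded near $\mathbb S^1$ for $t$ close to $1$. For small $\delta$, the chain rule gives
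$$\int_{r_j^t<|z-z_j^t|<(1+\delta)r_j^t}|\mathcal Af^t|^2\le2\int_{1<|z|<1+C\delta}|\mathcal A\tilde\varphi_j^t|^2+C\delta .$$
By (6.1), the $\limsup$ of the right side as $t\uparrow1$ tends to $0$ with $\delta$. This proves the third limit. ∎

Apply (5.2) to $\Omega^t$ and let $t\uparrow1$. By Lemma 6.1, (5.2) holds for $\Omega$. In particular $D_F(\Omega)>0$. Together with Proposition 3.3 and Corollary 3.4, this proves (a).

By (a), the product $e^{V_R/3\pi}D_F$ has the same value on $\Omega$ and on $\Omega_c$. By Section 5, this value is $Z_{\Omega_c}(1)\det P_{\Omega_c}=Z_\Omega(1)\det P_\Omega$. This proves (b).

Part (c) follows from (b) and Corollary 4.2. ∎
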